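\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bin}{\{0,1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rK}{\mathsf{rK}}
\newcommand{\pK}{\mathsf{pK}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Est}{\mathrm{Est}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\Pop}{\mathrm{Pop}}
\DeclareMathOperator*{\Exp}{\mathbf{E}}

\title{Bits-Back Coding for Randomized Kolmogorov Complexity\\
and One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirahara, Lu, and Nanashima (FOCS'24) proved that the non-existence of one-way
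functions is equivalent to each of three average-case properties of randomized
time-bounded Kolmogorov complexity ($\rK^\poly$): symmetry of information,
conditional coding, and conditional coding with an efficient encoder. The hard
step is to compress with a randomized next-bit predictor when the encoder and
the decoder share no random bits. Their solution makes the predictor
pseudo-deterministic, applies arithmetic coding, and stores unlikely bits in a
separate list.

In this paper, we give a simpler proof, in which one invertible map on integers
replaces all three components. The encoder tells the decoder which probability
it used for each bit, and recovers almost the whole cost of doing so by storing
part of the message in its choice of that probability. The proof also gives a
stronger coding theorem: \emph{every} string $x$ in the support of a next-bits
predictable distribution $\D_n$ satisfies
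$\rK^\poly(x)\le\log(1/\D_n(x))+O(\log n)$. The earlier worst-case bound lost a
factor of $1+\epsilon$.
\end{abstract}

\section{Introduction}

A coding theorem turns probability into description length: a string of
probability $\delta$ should have a description of about $\log(1/\delta)$ bits.
In complexity theory, one also asks that the description be decodable in
polynomial time. Levin~\cite{Lev86} achieved this when the cumulative
distribution function is computable in polynomial time. Lu, Oliveira, and
Zimand~\cite{LOZ22} achieved it for all polynomial-time samplable distributions,
for the measure $\pK^\poly$, where the description may depend on a public random
string. The measure $\rK^\poly$ is more demanding, since one fixed description
must work for most outcomes of the decoder's private coins.

\subsection{Coding, Symmetry of Information, and One-Way Functions}

Longpr\'e and Mocas~\cite{LM93} and Longpr\'e and Watanabe~\cite{LW95} showed
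that time-bounded symmetry of information rules out one-way functions. Hirahara,
Ilango, Lu, Nanashima, and Oliveira~\cite{HILNO23} turned this into an
average-case equivalence for $\pK^\poly$, and asked for the same for
$\rK^\poly$. The answer is the main theorem of Hirahara, Lu, and Nanashima.

\begin{theorem}[{\cite[Theorem~1.1]{HLN24}}]\label{t:main}
The four statements below are equivalent. Each of Items~2--4 is asserted for
every polynomial-time samplable family $\{\D_n\}$, with $\D_n$ over
$\bin^n\times\bin^n$, and every polynomial $q$.
\begin{enumerate}
\item There is no one-way function.

\item \textbf{\emph{(Symmetry of Information)}} For some polynomial $p$,
infinitely many $n$, and all $t\ge p(n)$,
\[
\Pr_{(x,y)\sim\D_n}\bigl[\rK^t(x\mid y)\le \rK^t(x,y)-\rK^t(y)+\log t\bigr]
\ge 1-\frac1{q(n)}.
\]

\item \textbf{\emph{(Conditional Coding)}} For some polynomial $p$ and
infinitely many $n$,
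\[
\Pr_{(x,y)\sim\D_n}\Bigl[\rK^{p(n)}(x\mid y)\le
\log\frac1{\D_n(x\mid y)}+\log p(n)\Bigr]\ge 1-\frac1{q(n)}.
\]

\item \textbf{\emph{(Efficient Conditional Coding)}} For some polynomial $p$,
some randomized polynomial-time encoder, and infinitely many $n$, the following
has probability at least $1-1/q(n)$ over $(x,y)\sim\D_n$ and the encoder's
coins. On input $(x,y)$, the encoder outputs a randomized program of length at
most $\log(1/\D_n(x\mid y))+\log p(n)$ which, given $y$, prints $x$ within
$p(n)$ steps with probability at least $2/3$.
\end{enumerate}
\end{theorem}

The difficulty lies in (Item~1 $\Rightarrow$ Item~4). If there is no one-way
function, the probability of each bit of $x$, given $y$ and the earlier bits,
can be estimated on average~\cite{IL89,IL90,HN23}. With shared randomness, the
encoder and the decoder obtain identical estimates and can use arithmetic
coding, as in the work of Haitner, Mazor, and Silbak~\cite{HMS23}. With private
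randomness the estimates differ slightly, and arithmetic decoding breaks down.

The solution in \cite[Section~4]{HLN24} has three components.
\begin{enumerate}
\item The predictor is made pseudo-deterministic by a random shift followed by
rounding, a technique from \cite{GS91,TVZ05}. The shift must be good for all
positions at once, and is stored as advice.
\item Arithmetic coding is run on the modified predictor.
\item Bits of small conditional probability (``light'' bits), for which the
relative error is large, are detected and listed with their positions. A further
argument shows that the list is usually empty.
\end{enumerate}
The recent survey of Goldberg, Nanashima, and Oliveira~\cite{GNO26} also
presents the coding theorem as an average-case application of arithmetic coding.

\subsection{Our Results}

We prove Theorem~\ref{t:main} in full without any of these components. Apart
from textbook facts, we rely only on the distributional inverter of Impagliazzo
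and Luby~\cite{IL89}, which the earlier proof also uses. The core is the
following unconditional theorem. Here $x_{[i]}$ is the $i$-bit prefix of $x$,
and $\Q^*(b\mid u)$ is the probability under $\Q$ that the next bit is $b$,
given the prefix $u$.

\begin{theorem}\label{t:coding}
For every randomized polynomial-time algorithm $P$, there are randomized
polynomial-time algorithms $\Enc$ and $\Dec$ with the following property. Let
$\Q$ be a distribution over $\bin^n$, let $x$ be in its support, and let $y$ be
a string such that
\begin{equation}\label{e:predict}
\Pr_P\Bigl[\bigl|P(1^n,y,x_{[i-1]})-\Q^*(0\mid x_{[i-1]})\bigr|
\le\frac1{3n^2}\Bigr]\ge\frac23\qquad\text{for all } i\in[n].
\end{equation}
Then, with probability at least $1-8^{-n}$, $\Enc(x,y)$ outputs a string $z$
such that
\[
|z|\le\log\frac1{\Q(x)}+4\log n+O(1)
\qquad\text{and}\qquad
\Pr_{\Dec}\bigl[\Dec(1^n,y,z)=x\bigr]\ge1-8^{-n}.
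\]
The output of $\Enc$ always has length $O(n\log n)$.
\end{theorem}

A family $\{\D_n\}$ is \emph{next-bits predictable}~\cite{HLN24} if, for every
polynomial $q$, a randomized polynomial-time algorithm approximates each of its
next-bit probabilities within $1/q(n)$ with probability at least $1-1/q(n)$.
Such a family satisfies \eqref{e:predict} on its whole support, with $y$ empty.
Theorem~\ref{t:coding} therefore gives the following at once.

\begin{corollary}\label{c:worst}
Let $\{\D_n\}$ be next-bits predictable, with $\D_n$ over $\bin^n$. For some
polynomial $p$, all $n$, and all $x$ in the support of $\D_n$,
\[
\rK^{p(n)}(x)\le\log\frac1{\D_n(x)}+\log p(n).
\]
Moreover, $(\Enc,\Dec)$ recovers every such $x$ with probability at least $2/3$,
and its expected code length exceeds the entropy of $\D_n$ by at most
$O(\log n)$.
\end{corollary}

The first part removes the factor $1+\epsilon$ from \cite[Theorem~1.6]{HLN24},
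and the second recovers \cite[Theorem~1.5]{HLN24}.

\section{Proof Overview}

Our codeword is a single integer $z$, used as a stack. Replacing $z$ by $mz+d$,
where $0\le d<m$, appends a base-$m$ digit, and division by $m$ removes it. To
store a bit $b$ of probability $p_b$, we can afford to multiply $z$ by
$(1+O(1/n))/p_b$. Let $M\approx n^2$.

\begin{enumerate}
\item \emph{Storing a bit.} Suppose that both parties know an integer
$w\approx Mp_0$. Let the first $w_0=w$ base-$M$ digits stand for $0$ and the
other $w_1=M-w$ for $1$. The encoder removes a base-$w_b$ digit from $z$ and
appends the corresponding base-$M$ digit standing for $b$. This multiplies $z$
by about $M/w_b\approx1/p_b$.

\item \emph{Sending $w$.} The encoder takes $w$ from a window of $n$ consecutive
integers next to its own estimate of $n^2p_0$. The decoder knows the position of
this window up to $\pm1$, so it can identify $w$ from $w\bmod(n+2)$. Appending
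this residue multiplies $z$ by $n+2$, which by itself is far too expensive.

\item \emph{Getting the bits back.} All $n$ values in the window are accurate
enough. The encoder therefore starts by removing a base-$n$ digit from $z$, and
lets this digit select $w$. The decoder restores the digit once it knows $w$.
The net cost of sending $w$ is a factor of $(n+2)/n$, which amounts to a
constant over all $n$ positions.
\end{enumerate}

The two parties' estimates never have to coincide, so no pseudo-determinism is
needed. We place the window so that $w_b>n^2p_b$ for both values of $b$, however
small $p_b$ is, so light bits need no special treatment.

\paragraph{Sources of the ideas.}
Step~1 is the range variant of Duda's asymmetric numeral systems~\cite{Dud13}.
Step~2 is the usual way of sending a number to a receiver who knows it
approximately, in the spirit of Slepian and Wolf~\cite{SW73}. Step~3 is
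bits-back coding~\cite{Wal90,HC93}, which Townsend, Bird, and
Barber~\cite{TBB19} combined with asymmetric numeral systems for latent variable
models. Our contribution is to use the probability estimate itself as the latent
variable. Mismatched predictions have also been studied in practical compression
by Adler and Tang~\cite{AT26a,AT26b}, who combine arithmetic coding with
quantization and helper bits. The two implications involving symmetry of
information follow the ideas of \cite{LW95,HILNO23,HLN24}. We derive both from
one counting bound, without passing through time-unbounded Kolmogorov
complexity.

\section{Preliminaries}

\subsection{Notation}

Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. For a distribution $\D$
over pairs, $\D^{(2)}$ is its second marginal and
$\D(x\mid y)=\D(x,y)/\D^{(2)}(y)$.

We write $\rK^t(x\mid y)$ for the least length of a randomized program that,
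given $y$, prints $x$ within $t$ steps with probability at least $2/3$, and we
omit $y$ when it is empty. This quantity is non-increasing in $t$. As usual, the
universal machine simulates any fixed algorithm with polynomial overhead, and
hardwiring $n$ and a string $z$ of length $\poly(n)$ into that algorithm gives a
program of length $|z|+O(\log n)$.

A polynomial-time computable $f$ is \emph{one-way} if every randomized
polynomial-time algorithm, given $1^n$ and $f(x)$ for a uniform $x\in\bin^n$,
finds a preimage with probability $n^{-\omega(1)}$. If a one-way function
exists, then so does a length-preserving one~\cite[Section~2.2.3]{Gol01}.

\subsection{Useful Tools}

We use distributional inversion in its standard form for families of functions.

\begin{theorem}[Impagliazzo and Luby~\cite{IL89}]\label{t:IL}
Assume that there is no one-way function. Let $m$ and $s$ be polynomials, and
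let $g_n\colon\bin^{m(n)}\to\bin^*$ be uniformly computable in time $\poly(n)$.
There is a randomized polynomial-time algorithm $I$ such that, for infinitely
many $n$ and uniform $r\in\bin^{m(n)}$, the total variation distance between
$(r,\,g_n(r))$ and $(I(1^n,g_n(r)),\,g_n(r))$ is at most $1/s(n)$.
\end{theorem}

We also need the usual incompressibility bound.

\begin{lemma}\label{l:count}
Let $\E$ be a distribution supported on at most $2^\ell$ strings. For all
$t,k\ge1$,
\[
\Pr_{v\sim\E}\Bigl[\rK^t(v)<\log\frac1{\E(v)}-\log\bigl(k(\ell+2)\bigr)\Bigr]
\le\frac1k.
\]
\end{lemma}

\begin{proof}
At most $2^j$ strings have $\rK^t(v)=j$. Hence the sum of $2^{-\rK^t(v)}$ over
the support is at most $\ell+2$: each $j\in\{0,\dots,\ell\}$ contributes at most
$1$, and so do all the remaining strings together. Every $v$ in the event has
$\E(v)<2^{-\rK^t(v)}/(k(\ell+2))$. Summing over these $v$ gives the bound.
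\end{proof}

\section{Coding for \texorpdfstring{$\rK^\poly$}{rK poly} Based on Bits Back}

In this section, we prove Theorem~\ref{t:coding}. Fix $n$, and set
\[
M=n^2+n+1,\qquad C=(n+2)M.
\]
An \emph{estimate} of $p\in[0,1]$ is an integer $a$ with $|a-n^2p|<1$. Estimates
lie in $\{0,\dots,n^2\}$, and two estimates of the same number differ by at most
$1$.

\subsection{Encoding One Bit}

Given an integer $z\ge0$, a bit $b$, and $a\in\{0,\dots,n^2\}$, let $w$ be the
element of $\{a+1,\dots,a+n\}$ that is congruent to $z$ modulo $n$. Put $w_0=w$
and $w_1=M-w$; both are positive. Dividing $\lfloor z/n\rfloor$ by $w_b$, write
\begin{equation}\label{e:old}
z=n\,(w_bk+d)+(w\bmod n),\qquad 0\le d<w_b,
\end{equation}
and define
\begin{equation}\label{e:new}
\Push(z,b,a)=(n+2)\,(Mk+bw+d)+\bigl(w\bmod(n+2)\bigr).
\end{equation}

\begin{lemma}\label{l:bit}
There is a deterministic polynomial-time algorithm $\Pop$ such that the
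following hold for all $z,b,a$ as above and $z'=\Push(z,b,a)$.
\begin{enumerate}
\item[(a)] $\Pop(z',a')=(z,b)$ for every integer $a'$ with $|a-a'|\le1$.
\item[(b)] $z'<C(z+1)$. Moreover, if $(p_0,p_1)$ is a distribution over $\bin$
with $p_b>0$, and $a$ is an estimate of $p_0$, then
\[
z'<\Bigl(1+\frac2n\Bigr)^{2}\frac{z}{p_b}+C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $w$ is among the $n+2$ consecutive integers $a',\dots,a'+n+1$,
and it is the only one of them congruent to $z'$ modulo $n+2$. This determines
$w$. The number $bw+d$ lies in $[0,w)$ if $b=0$ and in $[w,M)$ if $b=1$. Thus
dividing $\lfloor z'/(n+2)\rfloor$ by $M$ gives $k$ and $bw+d$, and comparing
the remainder with $w$ gives $b$ and $d$. Now \eqref{e:old} gives $z$.

(b) By \eqref{e:new}, $z'<C(k+1)$, and $k\le z$. If $a$ is an estimate of $p_0$,
then
\[
w_0\ge a+1>n^2p_0\qquad\text{and}\qquad w_1\ge n^2+1-a>n^2p_1 ,
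\]
so $k\le z/(nw_b)\le z/(n^3p_b)$. Finally, $C/n^3\le(1+2/n)^2$ because
$M\le n(n+2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:coding}}

Let $\Est(u)$ take the median of $O(n)$ independent runs of $P(1^n,y,u)$,
multiply it by $n^2$, and return the nearest element of $\{0,\dots,n^2\}$. Since
$\frac13+\frac12<1$, assumption \eqref{e:predict} and the Chernoff bound show
that $\Est(x_{[i-1]})$ is an estimate of $\Q^*(0\mid x_{[i-1]})$, except with
probability $8^{-n}/n$. The two algorithms are as follows. Each call to $\Est$
uses fresh private coins.

\begin{itemize}
\item $\Enc$ sets $z_n=0$, computes
$z_{i-1}=\Push\bigl(z_i,x_i,\Est(x_{[i-1]})\bigr)$ for $i=n,\dots,1$, and
outputs $z_0$ in binary.
\item $\Dec$ starts from $z_0$, computes
$(z_i,x_i)=\Pop\bigl(z_{i-1},\Est(x_{[i-1]})\bigr)$ for $i=1,\dots,n$, and
outputs $x$.
\end{itemize}

The first bound in Lemma~\ref{l:bit}(b) shows that the encoder's integers are
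always below $C^n$. They have $O(n\log n)$ bits, so encoding and correct
decoding take polynomial time. We stop $\Dec$ if it runs longer.

With probability at least $1-8^{-n}$, all $n$ of the encoder's calls return
estimates. Fix such an outcome. If the decoder has recovered $z_{i-1}$ and
$x_{[i-1]}$, and its next call returns an estimate, then it recovers $z_i$ and
$x_i$ by Lemma~\ref{l:bit}(a). It therefore outputs $x$ with probability at
least $1-8^{-n}$.

For the length, put $\gamma_i=(1+2/n)^2/\Q^*(x_i\mid x_{[i-1]})\ge1$.
Lemma~\ref{l:bit}(b) gives $z_{i-1}<\gamma_iz_i+C$, and so
\[
z_0<C\sum_{i=1}^n\gamma_1\cdots\gamma_{i-1}
\le nC\,\gamma_1\cdots\gamma_n
\le\frac{e^4\,nC}{\Q(x)}=\frac{O(n^4)}{\Q(x)}.
\]
Thus $z_0$ has at most $\log(1/\Q(x))+4\log n+O(1)$ bits. \qed

\section{Characterizing One-Way Functions via
\texorpdfstring{$\rK^\poly$}{rK poly}}

In this section, we prove Theorem~\ref{t:main}. The implication
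(Item~4 $\Rightarrow$ Item~3) is immediate, since the encoder's program
witnesses the bound on $\rK^{p(n)}(x\mid y)$. The three lemmas below complete
the cycle.

\subsection{Efficient Conditional Coding from Inversion}

\begin{lemma}
Item~1 implies Item~4.
\end{lemma}

\begin{proof}
Fix $\{\D_n\}$ and $q$, and write $\Q_y=\D_n(\cdot\mid y)$. Let $g_n(r)$ use the
coins $r$ to draw $(x,y)\sim\D_n$ and an independent index $i\in[n]$ that takes
each value with probability at least $1/(2n)$, and output $(y,x_{[i-1]})$. Let
$\beta(r)$ be the corresponding bit $x_i$. Take $I$ from Theorem~\ref{t:IL} with
$s(n)=24n^3q(n)$, and fix one of the infinitely many $n$ for which it works.
Define
\[
A(y,u)=\beta\bigl(I(1^n,(y,u))\bigr),\qquad
\delta(y,u)=\bigl|\Pr[A(y,u)=0]-\Q_y^*(0\mid u)\bigr|.
\]
Apply $\beta$ to the first coordinates of the two distributions in
Theorem~\ref{t:IL}. This does not increase their distance, and the new distance
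is exactly $\Exp_{x,y,i}[\delta(y,x_{[i-1]})]$. Hence
\[
\Exp_{(x,y)\sim\D_n}\Bigl[\sum_{j=1}^n\delta(y,x_{[j-1]})\Bigr]
\le\frac{2n}{s(n)}=\frac1{6n^2}\cdot\frac1{2q(n)}.
\]
By Markov's inequality, with probability at least $1-1/(2q(n))$ over $(x,y)$,
all $n$ terms of the sum are at most $1/(6n^2)$.

Let $P(1^n,y,u)$ be the fraction of zeros in $27n^4$ independent runs of
$A(y,u)$. By Chebyshev's inequality, it is within $1/(6n^2)$ of its mean with
probability at least $2/3$. So \eqref{e:predict} holds with $\Q=\Q_y$ for each
pair $(x,y)$ as above. Our encoder computes $z=\Enc(x,y)$ from
Theorem~\ref{t:coding} and outputs $\Dec$ with $n$ and $z$ hardwired. Except
with probability $1/(2q(n))+8^{-n}$, this polynomial-time program has length at
most $\log(1/\D_n(x\mid y))+O(\log n)$ and, given $y$, prints $x$ with
probability at least $2/3$. The failure probability is at most $1/q(n)$ for
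large $n$.
\end{proof}

\subsection{Symmetry of Information from Conditional Coding}

\begin{lemma}
Item~3 implies Item~2.
\end{lemma}

\begin{proof}
Fix $\{\D_n\}$ and $q$. We need codes for $x$ given $y$ and for $y$ alone, at
the same lengths $n$, so we apply Item~3 to a mixture. Let $\E_n$ draw
$(x,y)\sim\D_n$ and output $(x,y)$, $(y,0^n)$, or $(0^n,0^n)$ with probabilities
$\frac12$, $\frac14$, and $\frac14$. For every $y$,
\[
\E_n(y\mid0^n)\ge\E_n(y,0^n)
\ge\tfrac14\D_n^{(2)}(y)+\tfrac14\mathbf{1}[y=0^n]=\tfrac12\E_n^{(2)}(y).
\]
Therefore every $(x,y)$ in the support of $\D_n$ satisfies
\begin{equation}\label{e:mix}
\E_n(x\mid y)\cdot\E_n(y\mid0^n)\ge\tfrac12\E_n(x,y)\ge\tfrac14\D_n(x,y).
\end{equation}

Apply Item~3 to $\{\E_n\}$ and $8q$, and fix one of the resulting lengths
$n\ge2$. The pairs that violate the coding bound have $\E_n$-probability at most
$1/(8q(n))$. So for $(x,y)\sim\D_n$, both $(x,y)$ and $(y,0^n)$ satisfy that
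bound, except with probability $(2+4)/(8q(n))=3/(4q(n))$. In this case, add the
two bounds, use \eqref{e:mix}, and remove the condition $0^n$ by hardwiring $n$.
For some polynomial $p_1$ and all $t\ge p_1(n)$, we get
\[
\rK^t(x\mid y)+\rK^t(y)\le\log\frac1{\D_n(x,y)}+O(\log n).
\]
For each such $t$, Lemma~\ref{l:count} bounds the right-hand side by
$\rK^t(x,y)+O(\log n)$, except with probability $1/(4q(n))$. The hidden
constants do not depend on $t$. Item~2 follows on choosing a polynomial
$p\ge p_1$ such that $\log p(n)$ exceeds this last error term.
\end{proof}

\subsection{Inversion from Symmetry of Information}

\begin{lemma}
Item~2 implies Item~1.
\end{lemma}

\begin{proof}
Let $f$ be length-preserving and polynomial-time computable. For uniform
$x\in\bin^n$, let $\D_n$ be the distribution of $(x,f(x))$ and $\mu$ that of
$f(x)$. Apply Item~2 with $q=4$, and take a polynomial $t\ge p$ large enough
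that $\rK^{t(n)}(x,f(x))\le n+O(\log n)$ for all $x$. Also apply
Lemma~\ref{l:count} to $\mu$ with $k=4$. Together, these show that for some
constant $c$ and infinitely many $n$, at least half of all $x\in\bin^n$ satisfy
\begin{equation}\label{e:short}
\rK^{t(n)}(x\mid f(x))\le n-\log\frac1{\mu(f(x))}+c\log n.
\end{equation}
The right-hand side is at most $2n$ for large $n$.

On input $y$, let $B$ choose $j\in\{0,\dots,2n\}$, each value with probability
at least $1/(4n)$, and run a uniformly random $j$-bit randomized program on $y$
for $t(n)$ steps. If $x$ satisfies \eqref{e:short}, then
\[
\Pr[B(f(x))=x]\ge\frac1{4n}\cdot\frac1{2^n\,\mu(f(x))\,n^c}\cdot\frac23.
\]
Thus, for infinitely many $n$, the probability that $B$ finds a preimage of
$y\sim\mu$ is
\[
\sum_{x\in\bin^n}\mu(f(x))\Pr[B(f(x))=x]
\ge2^{n-1}\cdot\frac1{6\cdot2^n\,n^{c+1}}=\frac1{12\,n^{c+1}}.
\]
Hence $f$ is not one-way.
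\end{proof}

\end{document}
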